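# Slope gap distributions of arbitrary orbit closures: analyticity, arithmetic and tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumanduri, Sanchez and Wang proved that the slope gap distribution of a Veech surface has finitely many points of non-analyticity. We prove this for every orbit closure of translation surfaces, and we show that these points lie in the field of definition of the orbit closure. The tail of the distribution is asymptotic to $Ct^{-r-1}$, where $r$ is the rank. In each genus, only finitely many Teichmüller curves have at most a given number of points of non-analyticity.

## 1. Introduction

Let $X$ be a translation surface of genus $g\ge2$ and area one, and let $\Lambda(X)\subset\mathbb R^2$ be the set of holonomy vectors of its saddle connections. List the distinct slopes in $[0,1]$ of the vectors $(x,y)\in\Lambda(X)$ with $0<x\le R$. Multiply the consecutive differences by $R^2$, and let $P_{X,R}$ be their empirical distribution. The *slope gap distribution* of $X$ is the limit of $P_{X,R}$ as $R\to\infty$.

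The $\mathrm{GL}_2^+(\mathbb R)$-orbit closure $\mathcal M$ of $X$ determines a probability measure $P_{\mathcal M}$ on $(0,\infty)$, defined in §2. For every $X$, we have $P_{X,R}\to P_{\mathcal M}$ outside a set of $R$ of logarithmic density zero (Proposition 2.1). So the slope gap distribution of $X$ equals $P_{\mathcal M}$ whenever it exists. For a component of a stratum, $P_{\mathcal M}$ is also the angle gap distribution of almost every surface [AC, FS].

### Previous results

For Veech surfaces, Uyanik and Work [UW] proved that the distribution exists and is piecewise real analytic. Kumanduri, Sanchez and Wang [KSW] proved that it has finitely many points of non-analyticity, and that its tail is bounded above and below by multiples of $t^{-2}$. Convergence is effective [OSW]. For the regular $2n$-gon, whose genus grows with $n$, the number of these points has linear upper and lower bounds [BMMUW].

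Beyond Veech surfaces, piecewise analyticity was known for doubled slit tori [Sa] and for $\mathcal H(2)$ ([Wo], see [FS, §1.2]). The best general regularity result is due to Fu and Sanchez [FS]: the distribution function is absolutely continuous, and Lipschitz away from $0$. They also report recent work which uses the tail to show that the generic distribution in genus two is not exponential.

The paper [KSW] ends with three questions.

1. Is the number of points of non-analyticity of a Veech surface bounded in terms of the genus?
2. Are the distributions of non-Veech surfaces piecewise analytic, with finitely many pieces?
3. Do the points of non-analyticity lie in quadratic extensions of the trace field?

### New results

Let $\mathcal M$ be any orbit closure, with field of definition $\mathbf k$ and rank $r$.

**Theorem A.** *The measure $P_{\mathcal M}$ has a density which is real analytic on $(0,\infty)$ outside a finite subset of $\mathbf k$.*

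This answers Question 2 affirmatively. For a Veech surface $\mathbf k$ is the trace field [KS, Wr1], so Question 3 has an affirmative answer and no extension is needed. For a component of a stratum, the points of non-analyticity are rational.

**Theorem B.** *There is $C_{\mathcal M}\in(0,\infty)$ such that*
$$\lim_{t\to\infty}t^{r+1}P_{\mathcal M}\big((t,\infty)\big)=C_{\mathcal M}.$$

Thus the tail is quadratic exactly in rank one. For a generic surface of genus $g$ it has order $t^{-g-1}$.

**Theorem C.** *For all $g$ and $N$, only finitely many $\mathrm{GL}_2^+(\mathbb R)$-orbits of Veech surfaces of genus $g$ have a slope gap distribution with at most $N$ points of non-analyticity.*

Every stratum contains infinitely many orbits of square-tiled surfaces. So the answer to Question 1 is negative in every stratum. The proof of Theorem C is not effective.

The main tool is a decomposition of $\mathcal M$ into finitely many polyhedral cones (§§3–5). On each cone, the absence of saddle connections in a triangle is expressed by linear inequalities. The gap distribution is then determined by volumes of polyhedra cut by a single quadric.

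## 2. Preliminaries

### Orbit closures

We label the zeros, which only replaces a stratum by a finite cover. Surfaces are marked by a fixed pair $(S,\Sigma)$, with $\Sigma$ corresponding to the zeros. Write $\mathrm{Mod}$ for the pure mapping class group, $\mathrm{per}$ for the period map to $H^1(S,\Sigma;\mathbb C)$, and $\pi$ for the projection to absolute cohomology. Cylinders are open and maximal. The modulus of a cylinder is its height divided by its circumference. For a closed curve $\gamma$ in $S\setminus\Sigma$, let $\gamma^*\in H^1(S,\Sigma;\mathbb Z)$ be intersection with $\gamma$.

Let $d=\dim_{\mathbb C}\mathcal M$, and let $\mu$ be the affine probability measure on the area-one locus of $\mathcal M$. Let $\nu=\mu\otimes \mathrm d(a^d)$ be the corresponding measure on $\mathcal M$, where $a$ is the area. We use the following results.

**(F1)** [EMi, EMM, Wr1, AEM] The preimage of $\mathcal M$ in the space of marked surfaces is a locally finite union of *sheets*. A sheet $Y$ is a connected component of $\mathrm{per}^{-1}(V_Y\otimes\mathbb C)$. Here $V_Y\subset H^1(S,\Sigma;\mathbb R)$ has dimension $d$ and is defined over $\mathbf k$, and $\pi(V_Y)$ is symplectic of dimension $2r$. On each sheet, $\nu$ lifts to a multiple of Lebesgue measure. Distinct sheets meet in a null set.

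**(F2)** [Fi] $\mathcal M$ is an algebraic subvariety of the stratum.

**(F3)** [Wr2, Theorem 1.1] Simultaneously shearing or stretching all the cylinders in one direction keeps a surface in $\mathcal M$. The periods move along a line, so if the surface lies on exactly one sheet, the deformation stays on that sheet.

**(F4)** [Wr2, §8; AW, Lemma 7.10] Some sheet $Y$ contains a horizontally periodic surface whose horizontal core curves $\gamma_i$ satisfy $\dim\big(V_Y\cap\operatorname{span}\{\gamma_i^*\}\big)=d-r$.

**(F5)** [Ve, EMa] The $\mu$-expected number of holonomy vectors in a plane region is a finite constant times its area. In particular $\mu\{\mathrm{sys}<\epsilon\}=O(\epsilon^2)$, where $\mathrm{sys}$ is the length of the shortest saddle connection.

### The gap law

Put
$$\mathcal S(X)=\{y/x:(x,y)\in\Lambda(X),\ 0<x\le1\},\qquad \ell(X)=\min\{x+y:(x,y)\in\Lambda(X),\ x,y>0\}.$$
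The matrix $u_s=\left(\begin{smallmatrix}1&0\\-s&1\end{smallmatrix}\right)$ translates $\mathcal S(X)$ by $-s$. So under $\mu$, the set $\mathcal S(X)$ is a stationary point process. Its intensity $\kappa$ is finite by (F5).

An element of $\mathrm{SL}_2(\mathbb R)$ carries $\{0<x\le1,\ 0<y<tx\}$ to $\{x,y>0,\ x+y\le\sqrt t\}$. Hence
$$E(t):=\mu\{\mathcal S(X)\cap(0,t)=\emptyset\}=\mu\{\ell^2>t\}.\tag{1}$$
Since $E(t)\to0$, the process is almost surely nonempty, and hence unbounded in both directions. Write $s^+$ for the successor of $s$ in $\mathcal S(X)$, and define
$$P_{\mathcal M}(B)=\frac1\kappa\int\#\{s\in\mathcal S(X)\cap[0,1):s^+-s\in B\}\,d\mu .$$
The Palm–Khinchin formula for a stationary point process gives
$$E(t)=\kappa\int(x-t)_+\,dP_{\mathcal M}(x),\qquad\text{so}\qquad E''=\kappa P_{\mathcal M}.\tag{2}$$

The measure $P_{\mathcal M}$ has no atoms. Indeed, the set of differences of slopes of vectors of $\Lambda(X)$ is countable, and $a_R=\operatorname{diag}(R^{-1},R)$ multiplies it by $R^2$. By invariance and Fubini, this set contains a given $t>0$ with probability zero.

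We will study $E$ through the volume
$$W(A):=\nu\{\ell>1,\ \mathrm{area}\le A\}=d\int_0^A a^{d-1}E(1/a)\,da.\tag{3}$$

The next proposition follows from known equidistribution results by a standard argument (compare [AC, FS]). It serves only to interpret $P_{\mathcal M}$.

**Proposition 2.1.** *If $X$ has area one and orbit closure $\mathcal M$, then $P_{X,R}\to P_{\mathcal M}$ as $R\to\infty$ outside a set of logarithmic density zero.*

*Proof.* Let $\mu_R$ be the law of $a_Ru_sX$ for $s$ uniform in $[0,1]$. By [EMM, Theorem 2.10] and [Fo, Theorem 1.1], $\mu_R\to\mu$ outside such a set. Put $N_t=\#(\mathcal S\cap(0,t))$.

At almost every point of $\mathcal M$, no nonzero period lies on the boundary of the triangle defining $N_t$, and parallel periods stay parallel on the sheet. A limit of saddle connections is a chain of parallel saddle connections. So $N_t$ is locally constant on $\mathcal M$ at such a point.

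By [EMa, Theorems 5.1 and 5.2], for small $\delta>0$ we have $N_t=O(\mathrm{sys}^{-1-\delta})$ and $\sup_R\int\mathrm{sys}^{-1-2\delta}d\mu_R<\infty$. The second bound is stated there for circles, from which our arcs stay at bounded distance. Therefore $\int N_1\,d\mu_R\to\kappa$ and $\mu_R\{N_t=0\}\to E(t)$.

Let $N(R)$ be the number of listed slopes. The first bound shows that only $O(R^{1+\delta})$ slopes of vectors with $0<x\le R$ lie within $R^{-2}$ of $0$ or $1$. Also, the slopes of $\Lambda(X)$ are dense. These two facts control the boundary terms in
$$\int N_1\,d\mu_R=\frac{N(R)}{R^2}+o(1),\qquad \mu_R\{N_t=0\}=\frac{N(R)}{R^2}\int(x-t)_+\,dP_{X,R}+o(1).$$
So the convex functions $t\mapsto\int(x-t)_+\,dP_{X,R}$ converge to the $C^1$ function $E/\kappa$. Their derivatives then converge too. ∎

## 3. Triangulation by winners

This section adapts to translation surfaces the triangular-distance Delaunay triangulation of Chew [Ch], and its description by cones due to Bonichon, Gavoille, Hanusse and Ilcinkas [BGHI].

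Let $T=\{x,y>0,\ x+y<1\}$, and put
$$\lambda_1=-x-y,\qquad\lambda_2=x,\qquad\lambda_3=y,\qquad C_i=\{\lambda_j>0\text{ for both }j\ne i\}.$$
The six cones $\pm C_i$ are the components of the complement of the three lines $\lambda_i=0$. Call $X$ *generic* if it has no saddle connection parallel to one of these lines. Almost every surface in $\mathcal M$ is generic, by rotation invariance.

A *sector of colour $i$* is an angular sector at a zero whose set of directions is $C_i$. There are $m=2g-2+|\Sigma|$ sectors of each colour. Each contains a saddle connection, since otherwise arbitrarily large discs would immerse in $X\setminus\Sigma$. The *winner* of a sector of colour $i$ is the outgoing saddle connection in it that minimizes $-\lambda_i$. Thus $\ell(X)$ is the minimum of $-\lambda_1$ over the winners of colour $1$.

An *immersed triangle of size $s$* is a map $\phi:D\to X\setminus\Sigma$ that is locally a translation, where $D$ is a translate of $\pm sT$. It extends continuously to $\overline D$. A winner $e$ of colour $i$ and holonomy $v$ gives an immersed triangle
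$$D_e=\{p\in C_i:\lambda_i(p)>\lambda_i(v)\}.$$
This is a translate of $sT$ with $s=-\lambda_i(v)$. The winner joins a vertex to the opposite side, so
$$s/\sqrt2\le|e|\le\sqrt2\,s.$$
Each closed side of $D_e$ contains an endpoint of $e$. If $X$ is generic, it follows that the endpoints are the only points of $\overline{D_e}$ mapped to $\Sigma$. In particular the winner is unique.

**Lemma 3.1.** *The winners of a generic surface form a triangulation.*

*Proof.* A saddle connection has only one orientation with holonomy in $\bigcup C_i$. So there are $3m$ distinct winners, which is the number of edges in a triangulation. It suffices to show that no two cross.

Suppose $e$ and $e'$ cross. Translate $D_e$ and $D_{e'}$ so that the two preimages of a crossing point coincide. The immersions then agree on $\overline{D_e}\cap\overline{D_{e'}}$. Hence the endpoints $p,q$ of $e$ lie outside $\overline{D_{e'}}$, and the endpoints $p',q'$ of $e'$ lie outside $\overline{D_e}$. Now
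$$\overline{D_e}=\{\lambda_i\ge\min(\lambda_i(p),\lambda_i(q))\text{ for }i=1,2,3\},$$
and likewise for $e'$. So each of the four endpoints has an index $i$ such that $\lambda_i$ is smaller there than at both endpoints of the other segment.

Two endpoints have the same index. If they belong to different segments, the two inequalities contradict each other. If they belong to the same segment, then $\lambda_i$ separates the segments, which is also a contradiction. ∎

Call an isotopy class $\tau$ of triangulations of $(S,\Sigma)$, with oriented and coloured edges, *admissible* if it consists of the winners of some generic marked surface. Define the open convex polyhedral cone
$$\mathcal C_\tau=\{\omega\in H^1(S,\Sigma;\mathbb C):\omega(e)\in C_{\mathrm{colour}(e)}\text{ for every edge }e\}.$$

**Lemma 3.2.** *Let $\tau$ be admissible. For each $\omega\in\mathcal C_\tau$, gluing Euclidean triangles with sides $\omega(e)$ gives a marked surface $X_\tau(\omega)$ in the stratum. If this surface is generic, its winners are the edges of $\tau$.*

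*Proof.* Consider a generic surface whose winners form $\tau$. No face has three sides of the same colour $i$. Otherwise two edges would leave the vertex with largest $\lambda_i$ in the same sector. So no face degenerates anywhere on $\mathcal C_\tau$. By connectedness, the faces stay positively oriented, the cone angles are constant, and each sector contains exactly one edge. In particular, no angle of a face contains a whole sector.

Suppose that a winner $e$ of a generic $X_\tau(\omega)$ is not an edge. By the linear symmetries permuting the $\lambda_i$, we may assume that $e$ has colour $1$. Then $D_e=sT$, and $e$ runs from $0$ to a point $q$ of the hypotenuse. The edges crossing $e$ give disjoint chords of $D_e$ separating $0$ from $q$.

The first chord cannot join the two legs, since the first face would then contain a sector at $0$. So it joins the hypotenuse to a leg, which by symmetry we take to be the horizontal one. It cuts off the corner $(s,0)$ together with $q$. The last chord therefore also joins the horizontal leg to a point of the hypotenuse above $q$.

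The angle at $q$ of the last face then contains the cone between $(-1,1)$ and $(-1,0)$. This cone is $C_2$, a contradiction. ∎

Put $U_\tau=X_\tau(\mathcal C_\tau)$. Each generic marked surface lies in exactly one of the open sets $U_\tau$. A *piece* is a pair $(Y,\tau)$ in which $Y$ is a sheet meeting $U_\tau$. By convexity, the period map identifies $Y\cap U_\tau$ with
$$(V_Y\otimes\mathbb C)\cap\mathcal C_\tau .\tag{4}$$
In particular, a piece is determined by $V_Y$ and $\tau$.

## 4. Immersed triangles and cylinders

In this section $X$ is generic. The first lemma is an analogue of the relation between long Delaunay edges and cylinders found by Masur and Smillie [MS].

A *period* of an immersed triangle is a vector $w\ne0$ such that $\phi(p+w)=\phi(p)$ for some $p$ with $p,p+w\in D$. The equality then holds on the whole convex set $D\cap(D-w)$. The closed geodesics $\phi([p,p+w])$ all lie in one cylinder $Z$. If $D$ has size $s$ and $|w|\le s/20$, we say that $D$ *wraps* $Z$.

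By genericity, $Z$ is not parallel to a side of $D$. The *transverse side* of $D$ is the side joining the two vertices that are extreme in the direction perpendicular to $Z$. Its direction depends only on the direction of $Z$. All widths of $D$ lie between $s/\sqrt2$ and $\sqrt2s$, so the transverse side makes an angle of at least $30^\circ$ with $Z$.

**Lemma 4.1.** *Let $X$ have area at most $A$, and let $D$ be an immersed triangle of size $s$.*

*(a) If $s\ge25\sqrt A$, then $D$ wraps a cylinder.*

*(b) Suppose $D$ wraps a cylinder $Z$ of circumference $c$ and height $h$. There is a strip $\tilde Z$ covering $Z$ such that $\phi$ agrees with the covering map on $D\cap\tilde Z$. The set $\overline D\setminus\tilde Z$ consists of at most two corners of diameter at most $2c$, at the ends of the transverse side. Moreover $h\ge s/2$, $c\le2A/s$, and every period has length at least $c$.*

*(c) If $e$ is a winner and $D_e$ wraps $Z$, then the endpoints of $e$ lie in different corners, $e$ crosses $Z$ exactly once, and $|e|\le3h$.*

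*(d) If a winner $e$ meets a cylinder of modulus at least $30$, then $D_e$ wraps that cylinder.*

*Proof.* (a) Otherwise a disc of diameter $s/20$ embeds in $X$. Its area is $\pi s^2/1600>A$.

(b) We have $c\le s/20$. The longest chord of $D$ parallel to $Z$ passes through the middle vertex and has length at least $s/\sqrt2$. So it maps into $Z$. Develop $Z$ to a strip $\tilde Z$ around this chord. The two maps agree on the convex set $D\cap\tilde Z$.

Each boundary line of $\tilde Z$ carries zeros at spacing at most $c$, so it meets $D$ in length at most $c$. The angles of $D$ are $45^\circ$ and $90^\circ$, so the corners cut off have diameter at most $2c$. Thus $h\ge s/\sqrt2-4c\ge s/2$, and $c\le A/h\le 2A/s$.

The inradius of $D$ exceeds $s/4$, so the disc of radius $c$ about the incentre lies in $D\cap\tilde Z$. A period shorter than $c$ would therefore be a deck translation of $\tilde Z$, which is impossible.

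(c) The endpoints of $e$ lie outside $\tilde Z$, and $|e|>2c$. So they lie in different corners. The parts of $e$ in the corners are too short to cross $Z$ again. Finally $|e|\le\sqrt2s\le3h$.

(d) The winner crosses the cylinder, so $h\le\sqrt2s$ and $c\le h/30\le s/20$. Shrink $D_e$ to size $h/4$ about the midpoint of a crossing. The smaller triangle lies in the strip covering the cylinder, and it has a chord longer than $c$ parallel to the core. So the holonomy of the core is a period. ∎

**Lemma 4.2.** *Let $B(x,\rho)\subset X\setminus\Sigma$ be an embedded Euclidean disc with $\operatorname{dist}(x,\Sigma)\le K\rho$. The number of chords in which a winner $e$ meets $B(x,\rho/4)$ is bounded in terms of $K$ alone.*

*Proof.* Choose points $p_1,\dots,p_N\in e\subset D_e$, one on each chord. They are at least $3\rho/2$ apart. If $N\ge1$, then $|e|\ge3\rho/2$, so $D_e$ has size $s\ge\rho$.

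Shrink $D_e$ about $p_j$ to a triangle $D_j$ of size $\rho/10$. Each $D_j$ has area $\rho^2/200$ and embeds in $B(x,\rho/2)$. So some point of this disc has preimages $p_j'\in D_j$ for at least $N/200$ indices $j$. These preimages are at least $\rho$ apart, and they differ by periods.

If $D_e$ wraps no cylinder, the $p'_j$ are $s/20$-separated in $D_e$, so their number is bounded.

If $D_e$ wraps $Z$, they are $\max(c,\rho)$-separated. Since $\phi(p_j)$ is within $(K+1)\rho$ of $\Sigma$, the point $p_j$ is outside $\tilde Z$ or within $(K+1)\rho$ of its boundary. By Lemma 4.1(c), $p_j$ is within $2c+3(K+1)\rho$ of an endpoint of $e$. Again the number of the $p_j'$ is bounded. ∎

## 5. There are finitely many pieces

**Theorem 5.1.** *There are finitely many pieces up to the action of $\mathrm{Mod}$.*

For a component of a stratum this is immediate, because there are finitely many combinatorial types of triangulation. In general we must exclude that infinitely many sheets meet one noncompact set $U_\tau$. We first prove two consequences of algebraicity. Related finiteness statements appear in [Do] and [MW]. In particular, Lemma 5.3 is a variant of the Cylinder Finiteness Theorem of Mirzakhani and Wright.

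A stable curve with marked points $\Sigma$ has a universal deformation over a polydisc with coordinates $(t_1,\dots,t_p,u)$. In this family a neighbourhood of the $j$-th node is given by $zw=t_j$. A *box* is a relatively compact subset of the polydisc of the form
$$\Omega=\{0<|t_j|<\epsilon,\ \arg t_j\in I_j,\ |u|<\epsilon\},$$
where the $I_j$ are open intervals of length $\pi$. A box is simply connected, and we fix a continuous marking of the curves over it.

By Deligne–Mumford compactness, any sequence in $\mathcal M$ has a subsequence that can be marked so as to lie over one box, with the underlying pointed curves converging to the central stable curve.

**Lemma 5.2.** *Only finitely many sheets contain a surface lying over a given box.*

*Proof.* By (F2), the projectivization of $\mathcal M$ is constructible in the projectivized Hodge bundle over the Deligne–Mumford compactification. Its part over $\Omega$ is thus a relatively compact semianalytic set. Such a set is a finite union of connected real analytic manifolds [BM].

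Each of these manifolds is covered by a locally finite family of closed analytic sets, the projectivized sheets. So it lies in one of them. Hence finitely many sheets cover the part of $\mathcal M$ over $\Omega$. Any other sheet with a point over $\Omega$ would have an open subset covered by these sheets, contrary to (F1). ∎

**Lemma 5.3.** *Let $X$ lie on exactly one sheet $Y$. Let $Z_1,\dots,Z_p$ be all its cylinders in some direction, with moduli $m_i$ and Dehn twists $\mathrm{Tw}_i$. Let $|\sigma|\le2$ and $I\subset\{1,\dots,p\}$, and suppose that $m_i\le M$ for $i\notin I$. Then there are integers $k_i$, for $i\in I$, such that*
$$k_i=\sigma m_i+O(1+M)\qquad\text{and}\qquad\prod_{i\in I}\mathrm{Tw}_i^{k_i}\ \text{ preserves }Y.$$
*The implied constant depends only on $\mathcal M$.*

*Proof.* Let $L=\{k\in\mathbb Z^p:\mathrm{Tw}^kY=Y\}$, and let $L_{\mathbb R}$ be its real span.

We first show that $\mathbf m=(m_i)$ lies in $L_{\mathbb R}$. Shear the cylinders by $s\in\mathbb R$. The result lies on $Y$ by (F3). Undoing the multitwist with exponents $k(s)=\lfloor s\mathbf m\rfloor$ returns it to a compact set of marked surfaces, and this set meets finitely many sheets. So the vectors $k(s)$ lie in finitely many cosets of $L$. Hence $\mathbf m\in L_{\mathbb R}$.

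Next we show that the pairs $(Y,\gamma)$, where $\gamma$ is the multicurve of cores of the $Z_i$, form finitely many $\mathrm{Mod}$-orbits. Take any sequence of such pairs. By (F3), we can stretch the cylinders of the $n$-th surface, staying on its sheet, until all their moduli exceed $n$. Pass to a convergent subsequence over one box. The sheets lie in a finite set by Lemma 5.2. The cores have hyperbolic length tending to $0$, so they are among the finitely many curves pinched in the limit. Thus two pairs in the sequence are equivalent, as required.

So only finitely many groups $L$ occur. For each of them, $\sigma\mathbf m\in L_{\mathbb R}$ is within $O(M)$ of $L_{\mathbb R}\cap\mathbb R^I$. This rational subspace contains $L\cap\mathbb Z^I$ as a lattice, and the lemma follows. ∎

*Proof of Theorem 5.1.* Suppose that $(Y_n,\tau_n)$ are pairwise inequivalent pieces. Choose generic surfaces $(X_n,\omega_n)\in Y_n\cap U_{\tau_n}$, each lying on only one sheet. After passing to a subsequence and changing markings, we may assume the following:

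- The $X_n$ lie over one box and converge to a stable pointed curve $X_\infty$.
- All the $Y_n$ equal one sheet $Y$.
- The $\tau_n$ have the same labelled combinatorial type.

We will find multitwists preserving $Y$ that make the homology classes of the edges bounded. All bounds below are uniform in $n$.

*Step 1: the thick part.* Let $X^\alpha$ be a component of $X_\infty$ with its nodes and marked points removed. Along a subsequence, there are scales $\rho_{\alpha,n}>0$ such that $\omega_n/\rho_{\alpha,n}$ converges on compact subsets of $X^\alpha$ to a nowhere vanishing holomorphic form ([EKZ, §4]; see also [BCGGM]). The hyperbolic metrics of $X_n\setminus\Sigma$ also converge on these sets. So there they are comparable to $|\omega_n|/\rho_{\alpha,n}$.

A flat disc of radius $\operatorname{dist}(x,\Sigma)$ immerses in $X_n\setminus\Sigma$ around any point $x$. The Schwarz lemma therefore gives
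$$\operatorname{dist}(x,\Sigma)=O(\rho_{\alpha,n})\quad\text{on compact subsets of }X^\alpha.\tag{5}$$

For a small fixed $\varepsilon$, define the *thick part* by removing the *necks* $\{|t_j|/\varepsilon<|z|<\varepsilon\}$ and fixed small coordinate discs about the zeros. By (5), the thick part is covered by boundedly many discs $B(x,\rho/4)$ to which Lemma 4.2 applies with bounded $K$. Here $\rho$ is a small fixed multiple of $\rho_{\alpha,n}$.

So each winner is a concatenation of boundedly many arcs. Each arc lies in one of these covering discs, in a disc about a zero, or in a neck. Only winding in the necks can make its class in $H_1(S,\Sigma;\mathbb Z)$ unbounded.

*Step 2: the necks.* On an annulus $|t_j|/\varepsilon_0\le|z|\le\varepsilon_0$, with $\varepsilon_0$ fixed, write $\omega_n=F_n(z)\,dz/z$. The function $F_n$ has no zeros. By Step 1, $zF_n'/F_n$ is bounded on both boundary circles. Its constant Laurent coefficient is an integer $k$, which we may assume independent of $n$. Integrating the Laurent series gives, on a slightly smaller annulus,
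$$\omega_n=b_nz^ke^{\psi_n(z)}\frac{dz}z,\qquad\psi_n(z)=O(|z|+|t_j/z|).$$
We take $\varepsilon$ so small that $|\psi_n|<1$ on the neck.

Suppose $k\ne0$. Along a straight segment, $\zeta=\log z$ satisfies
$$\arg\dot\zeta=\theta-k\operatorname{Im}\zeta-\operatorname{Im}\psi_n$$
for a constant $\theta$. The horizontal lines on which $\theta-k\operatorname{Im}\zeta\equiv\pi/2\pmod{2\pi}$ can be crossed only upwards. Those on which it is congruent to $-\pi/2$ can be crossed only downwards. So $\arg z$ changes by at most $4\pi$ along the segment.

Suppose $k=0$. Integrating once more gives $\omega_n=b_n'\,d\zeta$, where $|b'_n|\asymp|b_n|$ and $\zeta=\log z+O(|z|+|t_j/z|)$. For small $\varepsilon$, the neck therefore lies in a flat cylinder $Z_j$ whose modulus $m_j$ tends to infinity. Its circumference $c_j$ is comparable to the scale $\rho_{\alpha,n}$ at either end of the neck. By (5), the parts of $Z_j$ outside the neck have height $O(c_j)$.

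By Lemma 4.1(b)–(d), a winner meeting this neck crosses $Z_j$ once. Up to an error $O(c_j)$, the crossing is parallel to the transverse side. So the winner makes
$$\sigma_jm_j+O(1)\tag{6}$$
turns in the neck, where $\sigma_j$ is the cotangent of the angle from $Z_j$ to the transverse side. We have $|\sigma_j|\le\sqrt3$, and $\sigma_j$ depends only on the direction of $Z_j$.

*Step 3: untwisting.* All cylinders other than the $Z_j$ have bounded modulus. Indeed, the core of a cylinder of large modulus is hyperbolically short, so it is isotopic in $X_n\setminus\Sigma$ to the core of a neck. The turning number of that curve is $\pm k$, while a closed flat geodesic has turning number $0$. So $k=0$, and the cylinder is the corresponding $Z_j$.

Apply Lemma 5.3 in each direction containing some $Z_j$, with $I$ indexing the $Z_j$ in that direction. Multiplying the results gives a multitwist $H_n$ which preserves $Y$ and has exponent $\sigma_jm_j+O(1)$ about each $Z_j$.

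By (6), the edges of $\tau_n'=H_n^{-1}\tau_n$ wind a bounded amount in every neck. The arguments of the $t_j$ are bounded on the box, so this winding is also bounded relative to the marking. By Step 1, the classes of these edges lie in a finite subset of $H_1(S,\Sigma;\mathbb Z)$.

Choose $n\ne n'$ such that corresponding edges of $\tau_n'$ and $\tau_{n'}'$ are homologous. The mapping class $F$ carrying $\tau'_n$ to $\tau'_{n'}$ acts trivially on $H_1(S,\Sigma;\mathbb Z)$. So $V_{FY}=V_Y$. By (4), the pieces $(FY,\tau'_{n'})$ and $(Y,\tau'_{n'})$ coincide. Hence $(Y,\tau_n)$ and $(Y,\tau_{n'})$ are equivalent, a contradiction. ∎

A piece has finite stabilizer in $\mathrm{Mod}$. Together with Lemma 3.2, this gives the following description of $\nu$.

**Corollary 5.4.** *The measure $\nu$ is a finite positive linear combination of the images of Lebesgue measure on cones of the form (4). These are polyhedral cones defined over $\mathbf k$. On each of them the area is a quadratic form over $\mathbf k$. Up to a null set, the condition $\ell>1$ is the system of linear inequalities $-\lambda_1(\omega(e))>1$, where $e$ runs over the edges of colour $1$.*

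## 6. Proof of Theorem A

The next lemma uses the divergence theorem to pass to faces, as in Lasserre's method of integration over polytopes [La]. Unbounded faces may have infinite volume, so we truncate first.

**Lemma 6.1.** *Let $\Pi\subset\mathbb R^D$ be a closed polyhedron with nonempty interior and $Q$ a quadratic form, both defined over a field $\mathbf k\subset\mathbb R$. Put $\Pi_R=\Pi\cap[-R,R]^D$ and*
$$w(A)=\operatorname{vol}(\Pi\cap\{Q\le A\}),\qquad w_R(A)=\operatorname{vol}(\Pi_R\cap\{Q\le A\}).$$
*Suppose that $w$ is finite and that $w-w_R=O(R^{-2})$ locally uniformly in $A>0$. Then $w$ is real analytic on $(0,\infty)$ outside a finite subset of $\mathbf k$.*

*Proof.* The affine hull of a face of $\Pi_R$ is obtained by turning some defining inequalities, with independent linear parts, into equalities. So it belongs to one of finitely many families $v(R)+L$. Here $L$ is a linear subspace over $\mathbf k$, and $v(R)$ is an affine function of $R$ over $\mathbf k$.

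Let $\beta$ be the bilinear form of $Q$. For each family we choose a vector field $\xi$ tangent to $v(R)+L$, in one of two ways.

(i) Suppose that $b(R)=2\beta(v(R),\xi)$ is not identically zero for some $\xi$ in the radical of $\beta|_L$. We use this constant field. Then $\xi Q=b(R)$, and $|b(R)|$ is bounded below for large $R$.

(ii) Otherwise $\beta(v(R),\cdot)|_L$ vanishes on the radical. Solving linear equations over $\mathbf k$, we may then choose $v(R)$ to be a critical point of $Q$ on $v(R)+L$. Put $c(R)=Q(v(R))\in\mathbf k[R]$ and $\xi(x)=x-v(R)$. Then $\xi Q=2(Q-c(R))$ and $\operatorname{div}\xi=\dim L$. Vertices fall under this case.

Let $\mathcal E\subset\mathbf k$ be the finite set of values of those polynomials $c(R)$ that are constant. Fix $A_0>0$ outside $\mathcal E$, and a complex disc $U$ about $A_0$ whose closure avoids $\mathcal E\cup\{0\}$. The nonconstant $c(R)$ tend to infinity in absolute value. So for large $R$, all the $c(R)$ stay a fixed distance from $U$.

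For a face $F$ of $\Pi_R$, let $w_F(A)$ be the $(\dim F)$-dimensional volume of $F\cap\{Q\le A\}$. We claim that $w_F$ extends holomorphically from $U\cap\mathbb R$ to $U$, with a bound polynomial in $R$.

For a vertex, $w_F$ is constant on $U\cap\mathbb R$. For a larger face, apply the divergence theorem to $\psi(Q)\xi$ with $\psi$ smooth. In cases (i) and (ii) respectively, this gives the distributional identities
$$-b(R)\,w_F'=\sum_{G}h_Gw_G,\qquad(\dim F)\,w_F-2(A-c(R))\,w_F'=\sum_Gh_Gw_G .$$
Here $G$ runs over the facets of $F$. The number $h_G$ is the outward normal component of $\xi$, which is constant on $G$ and is $O(R)$.

These are linear differential equations whose leading coefficients are bounded away from zero on $U$. Also $w_F(A_0)=O(R^D)$. The claim follows by induction on $\dim F$ and variation of constants. Since $w_F$ is monotone, it agrees with the analytic solution everywhere on $U\cap\mathbb R$.

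Thus $w_{2R}-w_R$ extends holomorphically to $U$. It is $O(R^N)$ on $U$ for some $N$, and $O(R^{-2})$ on the real diameter. Apply the two-constants theorem in each half-disc. On a smaller disc $U'$ about $A_0$, the harmonic measure of the diameter is at least $(N+1)/(N+2)$. So $w_{2R}-w_R=O(R^{-1})$ on $U'$. Hence the functions $w_{2^j}$ converge uniformly on $U'$, and $w$ is analytic at $A_0$. ∎

*Proof of Theorem A.* By Corollary 5.4, $W$ is a finite positive combination of functions $w$ as in Lemma 6.1, with $Q$ the area. They are finite because $W(A)\le A^d$.

We check the truncation hypothesis. A generic point outside $[-R,R]^D$ has a winner of length at least a constant times $R$. Suppose its area is bounded and $R$ is large. By Lemma 4.1(a),(b), the surface rescaled to area one has a cylinder of circumference $O(1/R)$. By (F5), these surfaces have measure $O(R^{-2})$.

So $W$ is analytic outside a finite subset of $\mathbf k$. By (3),
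$$E(t)=d^{-1}\,t^{d-1}\,W'(1/t),$$
so the same holds for $E$. Since $E''=\kappa P_{\mathcal M}$ and $P_{\mathcal M}$ has no atoms, the theorem follows. ∎

## 7. Proof of Theorem B

We will show that
$$\lim_{A\to0}A^{-d-r}W(A)\ \text{ exists and lies in }(0,\infty).\tag{7}$$
This suffices. The integrand in (3) is monotone, so the monotone density theorem gives $t^rE(t)\to c$ for some $c\in(0,\infty)$. By (2), $E(t)=\kappa\int_t^\infty P_{\mathcal M}((x,\infty))\,dx$. A second application of the same theorem gives $t^{r+1}P_{\mathcal M}((t,\infty))\to rc/\kappa$.

### The surfaces counted by $W(A)$

Let $X$ be generic, with $\ell(X)>1$ and area at most $A\le1/625$. Call a cylinder *long* if its height is at least $1/2$. A long cylinder has circumference at most $2A$ and modulus greater than $30$. Distinct long cylinders are disjoint, because the core of one is too short to cross another.

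**Lemma 7.1.** *Each winner of $X$ either has length at most $60A$, or has a triangle that wraps a long cylinder.*

*Proof.* Every point $x\notin\Sigma$ lies in the image of the closure of an immersed triangle of size $1$. Indeed, if no segment from $x$ with holonomy in $-T$ hits a zero, then $-T$ immerses with a vertex at $x$. Otherwise some segment from a zero to $x$ has holonomy in $T$. Since $\ell(X)>1$, the triangle $T$ immerses in the sector containing that segment.

By Lemma 4.1(a),(b), every point therefore lies in a long cylinder or within $6A$ of $\Sigma$.

Let $e$ be a winner whose triangle has size $s$. If $s<40A$, then $|e|\le60A$. If $s\ge40A$, the image of the incentre of $D_e$ is more than $10A$ from $\Sigma$. So it lies in a long cylinder. The closed geodesic through it gives a period of length at most $2A\le s/20$. ∎

Call the two kinds of edges *short* and *long*. A short edge meets no long cylinder. By Lemma 4.1, a long edge $e$ crosses exactly one long cylinder, and crosses it once. Let $c$ be the circumference of that cylinder, and let $L_e$ be the line through $0$ parallel to the transverse side. Then
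$$\operatorname{dist}(\omega(e),L_e)\le4c,\qquad\tfrac12\le|\omega(e)|\le3A/c.\tag{8}$$

### Existence of the limit

Fix a piece $(Y,\tau)$ and put $V=V_Y$. Divide the surfaces in it counted by $W(A)$ into finitely many *types*. A type specifies the set $J$ of edges of length at least $1/2$. It also specifies, for each $e\in J$, which of the three lines $\lambda_i=0$ is closest to $\omega(e)$. By (8), that line is $L_e$. Each type is defined by polynomial inequalities in $(\omega,A)$.

Fix a type that occurs for arbitrarily small $A$. The cores $\gamma_i$ of the long cylinders form a normal multicurve that meets each edge of $J$ once and misses the other edges. So $J$ determines this multicurve.

Let $V_0\subset V$ consist of the classes vanishing on all short edges. Every face has zero or two long sides. So a class in $V_0$ takes the same value on successive edges crossed by $\gamma_i$, when these are coherently oriented. Thus $V_0\subset\operatorname{span}\{\gamma_i^*\}$. The $\gamma_i$ are disjoint, so $V_0$ vanishes on them and $\pi(V_0)$ is isotropic. By (F1),
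$$q:=\dim V/V_0\ \ge\ \dim\pi(V)-\dim\pi(V_0)\ \ge\ r.$$

Choose $q$ short edges giving a basis of $(V/V_0)^*$, and let $z\in\mathbb C^q$ be their periods. Complete them to a basis of $V^*$ with long edges $e_1,\dots,e_{d-q}$. Let $u_j$ and $v_j$ be the components of $\omega(e_j)$ perpendicular and parallel to $L_{e_j}$. Then $(z,u,v)$ are real linear coordinates on $V\otimes\mathbb C$. Since $V_0$ vanishes on the cores, the circumference $c_j(z)$ of the cylinder crossed by $e_j$ is the absolute value of a linear form in $z$.

Substitute $z=Az'$ and $u=Au'$. The Jacobian is $A^{2q+(d-q)}=A^{d+q}$. By Lemma 7.1 and (8), the rescaled region lies, up to a null set, in
$$\{\|z'\|_\infty\le60,\quad|u_j'|\le4c_j(z'),\quad|v_j|\le3/c_j(z')\ \text{ for all }j\}.$$
This set does not depend on $A$, and it has finite volume.

For fixed $(z',u',v)$, the defining inequalities of the type are polynomial in $A$. So membership in the rescaled region is eventually constant as $A\to0$. By dominated convergence, the volume of the type is $(c+o(1))A^{d+q}$ for some finite $c\ge0$. Since $q\ge r$, summing over types and pieces shows that the limit in (7) exists and is finite.

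### Positivity of the limit

The triangle $\{2|x|<y<1\}$ is an $\mathrm{SL}_2(\mathbb R)$-image of $T$. So in the definition of $W$ we may replace $\ell$ by
$$\ell'(X)=\min\{y:(x,y)\in\Lambda(X),\ 2|x|<y\}.$$

Take $X_0\in Y$ as in (F4), with horizontal cylinders $Z_1,\dots,Z_p$. The classes $\gamma_i^*$ are linearly independent. So we may regard $V_0=V_Y\cap\operatorname{span}\{\gamma_i^*\}$ as a subspace of $\mathbb R^p$ of dimension $d-r$. It contains the positive vector of heights, which is $\operatorname{Im}\operatorname{per}(X_0)$. Hence, for a constant $C$ and all large $R$, it contains a $1$-separated set $\mathcal N_R\subset[2R,CR]^p$ with $\#\mathcal N_R\gtrsim R^{d-r}$.

Let $\mathcal U$ be a small neighbourhood of $X_0$ in $Y$. On $\mathcal U$ the cylinders persist and are nearly horizontal. By compactness of the set of directions, we may also assume that every ray from a zero with direction in $\{2|x|\le y\}$ reaches the middle core of some $Z_i$ before meeting a zero.

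For $X\in\mathcal U$ and $k\in\mathcal N_R$, cut each $Z_i$ along its middle core. Insert a cylinder made from the parallelogram spanned by the core holonomy and $(0,k_i)$. This adds $\sqrt{-1}\sum k_i\gamma_i^*$ to the periods, so it is a measure-preserving map $\mathcal U\to Y$. The new surface has $\ell'>R$ and area $O(R)$.

The map $\mathcal U\times\mathcal N_R\to\mathcal M$ has multiplicity bounded independently of $R$. To see this, note that the cylinders of modulus greater than $1$ on any surface are pairwise disjoint. So there are boundedly many ways to identify the enlarged $Z_i$ on the image surface. Their heights and directions determine $k$ up to $O(1)$. Given $k$, removing the inserted cylinders recovers $X$ as a point of $\mathcal M$.

So the image has measure $\gtrsim R^{d-r}$. Scaling it by $1/R$ multiplies $\nu$ by $R^{-2d}$, and gives surfaces with $\ell'>1$ and area at most $C'/R$. Thus $W(C'/R)\gtrsim R^{-d-r}$. This proves (7) and Theorem B. ∎

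## 8. Proof of Theorem C

We show that the density of a Veech surface satisfies a differential inequality wherever it is analytic. We then show that this inequality is incompatible with arbitrarily small gaps.

**Lemma 8.1.** *For a Veech surface, the function $\Phi(t)=t\,(t^2E''(t))'$ satisfies $\Phi''\le0$ at every $t>0$ where $E$ is analytic.*

*Proof.* Let $X$ have area one and Veech group $\Gamma$. Let $\Lambda^*\subset\Lambda(X)$ consist of the vectors that are shortest in their direction. Consider pairs $(v,w)$ in $\Lambda^*$ with $y=v\wedge w>0$.

For $G\in\mathrm{SL}_2(\mathbb R)$, let $a$ and $b$ be the first coordinates of $Gv$ and $Gw$. The pair represents two consecutive elements of $\mathcal S(GX)$ exactly when
$$0<a,b\le1,\qquad\alpha a+\beta b>1\ \text{ whenever }\alpha v+\beta w\in\Lambda(X)\text{ with }\alpha,\beta>0.\tag{9}$$
The gap is then $t=y/(ab)\ge y$.

Restrict to $t\le t_0$. Then only finitely many $\Gamma$-orbits of pairs contribute. Indeed, $\Lambda^*$ is a finite union of $\Gamma$-orbits. Each $v$ is fixed by a parabolic element, whose action on $\{w:0<v\wedge w\le t_0\}$ has a bounded fundamental domain. Moreover $a,b\ge y/t_0$, so only finitely many of the inequalities in (9) matter for each pair.

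Let $s$ be the slope of $Gv$. Haar measure is a constant times $y^{-1}da\,db\,ds$. Put $a=\sqrt{y/t}\,e^{\sigma}$ and $b=\sqrt{y/t}\,e^{-\sigma}$, so that $y^{-1}da\,db=t^{-2}dt\,d\sigma$. Unfolding the definition of $P_{\mathcal M}$ gives
$$t^2E''(t)=c\sum_{[v,w]}L_{v,w}(t),\qquad c>0,$$
where $L_{v,w}(t)$ is the length of the set of $\sigma$ satisfying (9).

This set is the interval $|\sigma|\le\frac12\log(t/y)$ with the following intervals removed:
$$\big|\sigma-\tfrac12\log(\beta/\alpha)\big|\le\operatorname{arcosh}\sqrt{t/(4\alpha\beta y)},\qquad\text{for }4\alpha\beta y\le t.$$
The exponentials of all the endpoints are algebraic functions of $t$, so their order changes only finitely often. Hence, locally on $(0,t_0)$ outside a finite set,
$$t^2E''(t)=c'+c''\log t-\sum_jc_j\operatorname{arcosh}\sqrt{t/b_j},\qquad c_j\ge0,\quad0<b_j<t.$$
The $c_j$ are nonnegative because each exposed end of a removed interval contributes its half-length with a minus sign. Differentiating gives
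$$\Phi(t)=c''-\tfrac12\sum_jc_j(1-b_j/t)^{-1/2}.$$
Each $(1-b_j/t)^{-1/2}$ is a power series in $1/t$ with nonnegative coefficients, so it is convex. Thus $\Phi''\le0$ outside a locally finite set. By continuity, the inequality holds at every point of analyticity. ∎

*Proof of Theorem C.* Suppose that $\mathcal M_n$ are distinct orbits of Veech surfaces in one stratum, each with at most $N$ points of non-analyticity. By [EMM, Theorem 2.3], along a subsequence their measures converge to the affine probability measure $\mu$ of an orbit closure $\mathcal M$, which contains all but finitely many $\mathcal M_n$. In particular, $\mathcal M$ is not a single orbit.

The function $\ell$ is continuous at every generic surface. This is because saddle connections persist under small deformations, and limits of saddle connections are chains of parallel ones. By (1) and the continuity of $E$, the functions $E_n$ converge pointwise to the function $E$ of $\mathcal M$. They are bounded by $1$, so they also converge as distributions.

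Pass to a subsequence along which the points of non-analyticity converge in $[0,\infty]$. By Theorem A, we can choose $t_*>0$ so that $E$ is analytic on $(0,t_*)$ and none of the at most $N$ limit points lies in $(0,t_*)$. The inequality of Lemma 8.1 passes to the limit on compact subintervals. So $\Phi=tu'$ is concave on $(0,t_*)$, where $u=t^2E''\ge0$. By (2),
$$\int_0^{t_*}u(t)\,t^{-2}\,dt<\infty.\tag{10}$$

We claim that $u=0$ on $(0,t_*)$. By concavity, $\Phi(0+)$ exists in $[-\infty,\infty)$. It must be $0$, since otherwise $|u(t)|\to\infty$ as $t\to0$, contrary to (10). If $\Phi$ were positive somewhere, concavity would give $\Phi(t)\ge ct$ near $0$ for some $c>0$. Then $u(t)\ge ct$ near $0$, again contrary to (10). So $\Phi\le0$. Thus $u$ is nonnegative and nonincreasing, and (10) forces $u=0$.

Therefore, for almost every $X$, distinct points of $\mathcal S(X)$ are at least $t_*$ apart. Suppose that some area-one surface in $\mathcal M$ had holonomy vectors with $0<v\wedge w=y<t_*$. An element of $\mathrm{SL}_2(\mathbb R)$ moves them to $(a,0)$ and $(a,y/a)$, where $0<a<1$ and $y/a^2<t_*$. On a neighbourhood of the resulting surface, $\mathcal S$ has two distinct points less than $t_*$ apart. This neighbourhood has positive measure, which is impossible.

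So on every surface in $\mathcal M$, the nonzero values of $|v\wedge w|$ are bounded below. By the theorem of Smillie and Weiss [SW], this property characterizes Veech surfaces. Hence every orbit in $\mathcal M$ is closed. Since $\mathcal M$ contains a dense orbit, it is a single orbit, a contradiction. ∎

## References

- [AC] J. Athreya, J. Chaika, *The distribution of gaps for saddle connection directions*, Geom. Funct. Anal. 22 (2012).
- [AEM] A. Avila, A. Eskin, M. Möller, *Symplectic and isometric SL(2,R)-invariant subbundles of the Hodge bundle*, J. Reine Angew. Math. 732 (2017).
- [AW] P. Apisa, A. Wright, *High rank invariant subvarieties*, Ann. of Math. 198 (2023).
- [BCGGM] M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. Möller, *Compactification of strata of Abelian differentials*, Duke Math. J. 167 (2018).
- [BGHI] N. Bonichon, C. Gavoille, N. Hanusse, D. Ilcinkas, *Connections between theta-graphs, Delaunay triangulations, and orthogonal surfaces*, Lecture Notes in Comput. Sci. 6410 (2010).
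- [BM] E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).
- [BMMUW] J. Berman, T. McAdam, A. Miller-Murthy, C. Uyanik, H. Wan, *Slope gap distribution of saddle connections on the 2n-gon*, arXiv:2109.04495.
- [Ch] L. P. Chew, *There are planar graphs almost as good as the complete graph*, J. Comput. System Sci. 39 (1989).
- [Do] B. Dozier, *Measure bound for translation surfaces with short saddle connections*, Geom. Funct. Anal. 33 (2023).
- [EKZ] A. Eskin, M. Kontsevich, A. Zorich, *Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichmüller geodesic flow*, Publ. Math. IHÉS 120 (2014).
- [EMa] A. Eskin, H. Masur, *Asymptotic formulas on flat surfaces*, Ergodic Theory Dynam. Systems 21 (2001).
- [EMi] A. Eskin, M. Mirzakhani, *Invariant and stationary measures for the SL(2,R) action on moduli space*, Publ. Math. IHÉS 127 (2018).
- [EMM] A. Eskin, M. Mirzakhani, A. Mohammadi, *Isolation, equidistribution, and orbit closures for the SL(2,R) action on moduli space*, Ann. of Math. 182 (2015).
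- [Fi] S. Filip, *Splitting mixed Hodge structures over affine invariant manifolds*, Ann. of Math. 183 (2016).
- [Fo] G. Forni, *Limits of geodesic push-forwards of horocycle invariant measures*, arXiv:1908.11037.
- [FS] K. Fu, A. Sanchez, *Point processes and gap statistics for translation surfaces*, arXiv:2610.17277.
- [KS] R. Kenyon, J. Smillie, *Billiards on rational-angled triangles*, Comment. Math. Helv. 75 (2000).
- [KSW] L. Kumanduri, A. Sanchez, J. Wang, *Slope gap distributions of Veech surfaces*, Algebr. Geom. Topol. 24 (2024); arXiv:2102.10069.
- [La] J. B. Lasserre, *Integration on a convex polytope*, Proc. Amer. Math. Soc. 126 (1998).
- [MS] H. Masur, J. Smillie, *Hausdorff dimension of sets of nonergodic measured foliations*, Ann. of Math. 134 (1991).
- [MW] M. Mirzakhani, A. Wright, *The boundary of an affine invariant submanifold*, Invent. Math. 209 (2017).
- [OSW] T. Osman, J. Southerland, J. Wang, *An effective slope gap distribution for lattice surfaces*, Discrete Contin. Dyn. Syst. 45 (2025).
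- [Sa] A. Sanchez, *Gaps of saddle connection directions for some branched covers of tori*, Ergodic Theory Dynam. Systems 42 (2022).
- [SW] J. Smillie, B. Weiss, *Characterizations of lattice surfaces*, Invent. Math. 180 (2010).
- [UW] C. Uyanik, G. Work, *The distribution of gaps for saddle connections on the octagon*, Int. Math. Res. Not. (2016).
- [Ve] W. Veech, *Siegel measures*, Ann. of Math. 148 (1998).
- [Wo] G. Work, *A transversal for horocycle flow on H(α)*, Geom. Dedicata 205 (2020).
- [Wr1] A. Wright, *The field of definition of affine invariant submanifolds of the moduli space of abelian differentials*, Geom. Topol. 18 (2014).
- [Wr2] A. Wright, *Cylinder deformations in orbit closures of translation surfaces*, Geom. Topol. 19 (2015).
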